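\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\varDelta}
\newcommand{\one}{\mathbf 1}
\newcommand{\hn}{\widehat\nu}

\begin{document}
\title{\bf Local First-Passage Asymptotics for Arbitrary Heavy-Tailed L\'evy Processes with Negative Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the first-passage time $\tau$ below zero of a non-lattice L\'evy process with mean $-\beta<0$ whose positive jumps have no exponential moment. No regularity of the L\'evy measure is assumed. We prove that $\PP_x(t<\tau\le t+\delta)\sim\EE_x[\tau]\int_t^{t+\delta}f(s)\,ds$, uniformly for $\delta$ bounded away from zero, with a single function $f$ whose order we determine. In the tail probability, $f(s)$ can always be replaced by $\beta\,\PP(0<X_s\le1)/s$. For bounded windows we give a necessary and sufficient condition for this replacement, and show that it is equivalent to the convergence of the conditional law of the terminal jump. The condition holds for all regularly varying, lognormal and Weibull jump densities, and for every right tail when the negative jumps have an exponential moment. No weaker moment assumption suffices. The local first-passage theorem of Wu and Xu, which requires local regular variation, is a special case.

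\bigskip
\noindent{\it MSC 2020 subject classifications:} Primary 60G51; secondary 60F10, 60F05.

\smallskip
\noindent{\it Keywords and phrases:} L\'evy process, first-passage time, local limit theorem, heavy tails, ratio limit theorem, anti-concentration.
\end{abstract}

\section{Introduction and main results}

A L\'evy process with negative mean and heavy positive jumps can stay positive for a long time only with the help of unusually large jumps. The known asymptotics for its first-passage time rest on regularity assumptions under which one such jump is enough. For a general heavy tail this picture is false. If the L\'evy measure has long gaps, the number of jumps needed to survive until time $t$ changes erratically with $t$, and so does the probability of survival.

We show that a local theory nevertheless exists for every heavy tail. The point is to compare the law of the first-passage time with the one-dimensional distributions of the process instead of its L\'evy measure. The convolution estimates that are usually assumed then become theorems.

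\subsection{Background and related results}

Let $X$ be a L\'evy process with $\EE[X_1]=-\beta\in(-\infty,0)$, Gaussian coefficient $\sigma\geq0$ and L\'evy measure $\nu$. Its law when started from $x$ is $\PP_x$, and $\PP=\PP_0$. Put $\tau:=\inf\{t\geq0:X_t<0\}$ and $\D_\delta:=(0,\delta]$, with $\D_\infty:=(0,\infty)$.

Denisov and Shneer \cite{DS} proved that $\PP_x(\tau>t)\sim\EE_x[\tau]\,\PP(X_t\geq0)/t$ under hypotheses which include the subexponentiality of the function $\PP(X_t\geq0)/t$. Local first-passage asymptotics for random walks were obtained by Denisov, Vatutin and Wachtel \cite{DVW} in the big-jump setting of \cite{DDS}. In continuous time, the strongest local result we know is due to Wu and Xu \cite[Theorem 1.2]{WX}. They assume that $0$ is regular for $(0,\infty)$ and that, for some $\alpha>1$, each function $y\mapsto\nu(y+\D_\delta)$ is regularly varying with index $-\alpha-1$. They then prove, for $x,\delta_0>0$, that
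\begin{equation}\label{WX}
\PP_x(\tau\in t+\D_\delta)\sim\EE_x[\tau]\cdot\nu(\beta t+\D_{\beta\delta})\quad\text{as }t\to\infty,\text{ uniformly in }\delta\in[\delta_0,\infty].
\end{equation}
They also find the limiting law of $(X_{\tau-},-X_\tau)$ given $\tau\in t+\D_\delta$ \cite[Theorem 1.7]{WX}. Their proofs use local estimates for the free process \cite{WXa}, the killed process \cite{CWX} and the excursion measure \cite{WXb}. Formula \eqref{WX} cannot hold for all heavy tails: by \cite{DS}, it fails at $\delta=\infty$ for Weibull tails with shape parameter in $(1/2,1)$.

Results free of regularity assumptions are known in two related settings. One is the ratio limit theorem for unkilled random walks, due to Chung and Erd\H os \cite{CE} and Stone \cite{Stone}. The other is the skip-free case, where the cycle lemma gives the law of the first-passage time exactly. In the language of trees, Stufler \cite{Stufler} used this to prove subexponentiality for arbitrary step distributions. In the same way, if $X$ has no negative jumps, the first-passage formula below follows from Kendall's identity and the ratio limit theorem. For processes with jumps of both signs there is no such identity.

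\subsection{Main results}

The only standing hypothesis, besides $\EE[X_1]=-\beta\in(-\infty,0)$, is the following.

\begin{condition}\label{Cond}
{\rm(1)} $\int_1^\infty e^{\theta y}\,\nu(dy)=\infty$ for every $\theta>0$. \ {\rm(2)} Either $\sigma>0$, or $\nu$ is not carried by $d\mathbb Z$ for any $d>0$.
\end{condition}

Let $\hn(dz):=\nu(-dz)$ on $(0,\infty)$. For $t>0$ and $z\in(0,\infty]$, define
\[
Q(t,z):=\PP(X_t\in\D_z),\qquad p(t):=Q(t,1),\qquad g(t):=p(t)/t .
\]
The first theorem needs no further assumption.

\begin{theorem}\label{Thm1}
There is a function $f$, depending only on the law of $X$ and satisfying $f(t+s)\sim f(t)$ for every $s$, such that for any $x,\delta_0>0$, as $t\to\infty$, uniformly in $\delta\in[\delta_0,\infty]$,
\begin{equation}\label{local}
\PP_x(\tau\in t+\D_\delta)\sim\EE_x[\tau]\int_t^{t+\delta}f(s)\,ds .
\end{equation}
It satisfies $\liminf_{t\to\infty}f(t)/g(t)\geq\beta$ and
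\begin{equation}\label{order}
f(t)\asymp g(t)+\frac1t\int_1^\infty Q(t,z)\,\hn(dz).
\end{equation}
Moreover,
\begin{equation}\label{tail}
\PP_x(\tau>t)\sim\beta\,\EE_x[\tau]\int_t^\infty\PP(0<X_s\leq1)\,\frac{ds}s .
\end{equation}
\end{theorem}

Neither part of Condition~\ref{Cond} can be dropped. If (1) fails, then $\tau$ has an exponential moment, which is incompatible with $f(t+1)\sim f(t)$. If the jumps are positive integers and the rest of $X$ is a linear drift, then $\tau$ takes values in a shifted lattice.

In view of \eqref{tail}, one expects $f\sim\beta g$. The next theorem says exactly when this is true. The only obstruction is a passage by a very large downward jump.

\begin{theorem}\label{Thm2}
Fix $x,\delta\in(0,\infty)$. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] $f\sim\beta g$; that is, $\PP_x(\tau\in t+\D_\delta)\sim\beta\delta\,\EE_x[\tau]\cdot\PP(0<X_t\leq1)/t$.
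\item[\rm(2)] The one-dimensional distributions of $X$ satisfy
\begin{equation}\label{N}
\lim_{t\to\infty}\int_1^\infty\frac{\PP(0<X_t\leq z)}{\PP(0<X_t\leq1)}\,\hn(dz)=\int_1^\infty z\,\hn(dz).
\end{equation}
\item[\rm(3)] The law of $(X_{\tau-},-X_\tau)$ under $\PP_x(\,\cdot\mid\tau\in t+\D_\delta)$ converges weakly as $t\to\infty$.
\end{enumerate}
The limit in {\rm(3)} is then the probability measure on $\RR_+^2$ which, outside the point $(0,0)$, equals $\beta^{-1}\PP(\sup_{s\geq0}X_s\leq u)\,du\,\hn(u+dv)$.
\end{theorem}

This limit is the one found in \cite[Theorem 1.7]{WX}. It is asked in \cite{WXb}, for the excursion measure, whether it persists under weaker assumptions on $\nu$. Theorem~\ref{Thm2} answers the corresponding question for $\PP_x$ under Condition~\ref{Cond}.

The integrand in \eqref{N} always tends to $z$, so \eqref{N} is a uniform integrability condition. It can be verified from either tail of $\nu$ alone, but it is not automatic. Call a function $\phi\geq0$ \emph{almost decreasing} if, for some $C_0$ and $y_0$, we have $\phi(y')\leq C_0\phi(y)$ whenever $y'\geq y\geq y_0$.

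\begin{theorem}\label{Thm3}
Relation \eqref{N} holds in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $\int_1^\infty e^{\theta z}\,\hn(dz)<\infty$ for some $\theta>0$;
\item[\rm(b)] $y\mapsto y\,\nu(y+\D_1)$ is almost decreasing.
\end{enumerate}
On the other hand, for every $\omega:\RR_+\to\RR_+$ with $\omega(y)=o(y)$, there is a process satisfying the standing hypotheses and $\int_{|y|>1}e^{\omega(|y|)}\nu(dy)<\infty$ for which $\limsup_{t\to\infty}f(t)/g(t)=\infty$.
\end{theorem}

Case (a) puts no restriction on the heavy right tail. Case (b) puts none on the left tail. It contains the setting of \cite{WX}, as well as lognormal densities and Weibull densities with any shape parameter in $(0,1)$. Formula \eqref{WX} is now a consequence of the big-jump principle for the free process.

\begin{corollary}\label{Cor}
Suppose that $y\mapsto\nu(y+\D_1)$ is almost decreasing and that, for every $\delta\in(0,\infty)$,
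\begin{equation}\label{BJ}
\PP(X_t\in w+\D_\delta)\sim t\,\nu(\beta t+w+\D_\delta)\quad\text{as }t\to\infty,\text{ uniformly in }w\geq0 .
\end{equation}
Then \eqref{WX} and the assertions {\rm(1)--(3)} of Theorem~\ref{Thm2} hold.
\end{corollary}

Relation \eqref{BJ} is proved in \cite[Corollary 1.4]{WXa} under local regular variation, and in \cite[Theorem 1.3]{WXa} for a wider class of almost decreasing, locally subexponential L\'evy measures. Thus \eqref{WX} extends to that class, whether or not $0$ is regular for $(0,\infty)$. We do not consider the results of \cite{WX} on the stopped maximum and on scaling limits.

The proofs rest on two estimates for the killed process that also hold under Condition~\ref{Cond} alone. Proposition~\ref{PropBound} gives, among other things, $\PP_x(\tau>t)\asymp\PP(X_t>0)/t$. Proposition~\ref{PropLocal} gives the local limit of the killed semigroup on bounded sets, which was obtained in \cite{CWX} under local regular variation. Both come from Lemma~\ref{LemKey}. Its idea is to condition on the sizes of the large jumps. This fixes $X_t$ but leaves the jump times independent and uniform, so that a Littlewood--Offord inequality applies to $X_s$ for $s<t$.

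\medskip
\noindent\textit{\textbf{Organization of this paper.}} Section~\ref{S2} contains the tools and a ratio limit theorem for $X$. Section~\ref{S3} treats the killed process. Theorems~\ref{Thm1}, \ref{Thm2} and \ref{Thm3} are proved in Sections~\ref{S4}, \ref{S5} and \ref{S6}, the last of which also proves the corollary.

\medskip
\noindent\textit{\textbf{Notation.}} The positive constants $c,C$ may depend on the law of $X$ and on fixed parameters, but not on $t,s,z,w$. We write $a\asymp b$ if $cb\leq a\leq Cb$ for large $t$. The length of an interval $J$ is $|J|$, and $\int_a^b$ means $\int_{(a,b]}$. The running infimum and supremum of $X$ are $\underline X$ and $\overline X$.

\section{Preliminaries}\label{S2}

\subsection{Jumps}

We use the multivariate Mecke formula \cite[Theorem 4.4]{LP}. For measurable $F\geq0$,
\begin{equation}\label{Mecke}
\EE\sum F(\Delta X_{s_1},\dots,\Delta X_{s_k};X_t)=t^k\int\EE\,F\Big(y_1,\dots,y_k;X_t+\sum_{j}y_j\Big)\prod_j\nu(dy_j),
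\end{equation}
where the first sum is over ordered $k$-tuples of distinct jump times in $[0,t]$.

For $K\geq1$, put $\varepsilon_K:=\int_{|y|>K}|y|\,\nu(dy)$, which tends to $0$ as $K\to\infty$. Write
\begin{equation}\label{dec}
X=Z+B-\widehat B,
\end{equation}
where $B$ sums the jumps larger than $K$ and $-\widehat B$ sums the jumps smaller than $-K$. The three processes are independent, and $|\EE Z_1+\beta|\leq\varepsilon_K$. Since $Z$ has all exponential moments, for each $\eta>0$ we have $\PP(|Z_t-\EE Z_t|>\eta t)\leq e^{-ct}$ for large $t$. For $0<s<t$ and measurable $F\geq0$,
\begin{equation}\label{var}
\EE\Big[\big(Z_s-\tfrac stZ_t\big)^2F(Z_t)\Big]=\frac{s(t-s)}t\Big(\sigma^2\,\EE F(Z_t)+\int_{|y|\leq K}y^2\,\EE F(Z_t+y)\,\nu(dy)\Big).
\end{equation}
Indeed, both sides integrate $F$ against a finite measure. For $F(u)=e^{i\xi u}$ the identity follows by differentiating twice the joint characteristic function of $Z_s$ and $Z_t-Z_s$.

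We also need a version of Erd\H os's inequality \cite{Erdos}. Let $\eta_1,\dots,\eta_n$ be independent Bernoulli variables with mean $\pi$, let $J$ be a closed interval, and let $y_1,\dots,y_n>|J|$. Then
\begin{equation}\label{LO}
\PP\Big(\sum_i\eta_iy_i\in J\Big)\leq\max_k\binom nk\pi^k(1-\pi)^{n-k}\leq\frac C{\sqrt{n\pi(1-\pi)}},
\end{equation}
with an absolute constant $C$. To see this, note that the sets $V$ with $\sum_{i\in V}y_i\in J$ form an antichain, so that $\sum_V\binom n{\#V}^{-1}\leq1$ by \cite{Lubell}.

\subsection{Fluctuation theory}

Under $\PP$, put $I_t:=-\underline X_t$ and $Y_t:=X_t-\underline X_t$, and define
\[
m_{x,z}(t):=\PP(I_t\leq x,\ Y_t\leq z).
\]
Note that
\begin{equation}\label{incl}
\{\tau>t\}\subset\{\underline X_t\geq0\}\subset\{\tau>t\}\cup\{\tau=t,\ X_t=0\}.
\end{equation}
We recall three facts from \cite[Chapter VI]{Bertoin}. First, $0<\EE_x[\tau]<\infty$ for $x>0$. Second, $(X_t,Y_t)$ has the same law as $(X_t,\overline X_t)$. Third, $I$ and $Y$ are independent when evaluated at an independent exponential time. So the Laplace transform of $m_{x,z}$ is a function of $x$ times a function of $z$, and therefore
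\begin{equation}\label{WH}
\int_0^\infty m_{x,z}(t)\,dt=\EE_x[\tau]\,\PP(\overline X_\infty\leq z),\qquad m_{x,z}*m_{x',z'}=m_{x',z}*m_{x,z'},
\end{equation}
where $*$ is convolution in time. In particular, $\PP(\overline X_\infty\leq z)>0$ for $z>0$. Set
\[
\mu(dy):=\PP(\overline X_\infty\leq y)\,dy,\qquad y\geq0 .
\]

Let $(\ell_n)$ be the uniform stick-breaking of $[0,t]$: $\ell_1$ is uniform on $(0,t)$, $\ell_2$ is uniform on $(0,t-\ell_1)$, and so on. Given the sticks, let the $\xi_n$ be independent, with $\xi_n$ distributed as $X_{\ell_n}$. For every L\'evy process, by \cite[Theorem 1]{GM}, which extends \cite{PUB},
\begin{equation}\label{SB}
(I_t,Y_t)\overset{\rm d}=\Big(\sum_n\xi_n^-,\ \sum_n\xi_n^+\Big).
\end{equation}
Conditioning on the first stick gives, for measurable $F\geq0$,
\begin{equation}\label{rec}
t\,\EE F(I_t,Y_t)=\int_0^tdr\int_\RR\PP(X_{t-r}\in dv)\,\EE F(I_r+v^-,Y_r+v^+).
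\end{equation}
Let $\mathcal L_t$ be the unordered collection of sticks of $[0,t]$. The first stick is a size-biased pick from $\mathcal L_t$ \cite[Section 3.2]{Pitman}, and hence
\begin{equation}\label{Palm}
\EE\sum_nF\big(\ell_n,\mathcal L_t\setminus\{\ell_n\}\big)=\int_0^t\EE F(s,\mathcal L_{t-s})\,\frac{ds}s .
\end{equation}

\subsection{A ratio limit theorem}

The next lemma is a continuous-time form of the theorems of \cite{CE,Stone}. We prove it with the uniformity needed later.

\begin{lemma}\label{LemRatio}
For any $\varepsilon,R>0$ there are $c,T>0$ such that
\begin{equation}\label{shift}
\PP(X_{t+s}\in A+v)\leq(1+\varepsilon)\PP(X_t\in A)+e^{-ct}
\end{equation}
for all $t\geq T$, $|s|,|v|\leq R$ and all intervals $A$ with $1\leq|A|\leq\infty$. Moreover, $p(t)=e^{-o(t)}$, and $\PP(X_t\in J)/p(t)\to|J|$ for every bounded interval $J$.
\end{lemma}

\begin{proof}
Write $a\preceq b$ if for every $\varepsilon>0$ there are $c,T>0$ with $a\leq(1+\varepsilon)b+e^{-ct}$ for $t\geq T$. This relation is transitive.

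\textbf{Step 1.} Let $A^\eta$ be the open $\eta$-neighbourhood of $A$. Let $G$ be the set of $b\in\RR$ such that, for each $\eta>0$ and both signs, $\PP(X_t\in A\pm b)\preceq\PP(X_t\in A^\eta)$ uniformly over Borel sets $A$. Then $G$ is a closed subgroup of $\RR$.

Let $b\neq0$ lie in the support of $\nu$, and let $U=(b-\eta,b+\eta)$ with $\eta<|b|$. The number $n$ of jumps in $[0,t]$ with size in $U$ is Poisson with mean $t\nu(U)>0$. By \eqref{Mecke},
\[
\frac{\EE[n;X_t\in A]}{t\nu(U)}=\frac1{\nu(U)}\int_U\PP(X_t+y\in A)\,\nu(dy).
\]
By Chernoff's bound for $n$, this quantity and $\PP(X_t\in A)$ are each $\preceq$ the other, uniformly in $A$. Applying this to $A+b$ and to $A^\eta$ shows that $b\in G$.

If $\sigma>0$, a shift by any fixed $b$ changes the $N(0,\sigma^2t)$ density by a factor at most $1+\varepsilon$ on $[-\varepsilon't,\varepsilon't]$, for small $\varepsilon'$ and large $t$. The complement of this interval has exponentially small mass, so $b\in G$. In both cases of Condition~\ref{Cond}(2) we get $G=\RR$. Using a finite net of $[-R,R]$, we obtain for each $\eta>0$
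\begin{equation}\label{eta}
\PP(X_t\in A+v)\preceq\PP(X_t\in A^\eta)\quad\text{uniformly in $A$ and }|v|\leq R .
\end{equation}

\textbf{Step 2.} Let $J,J'$ be bounded intervals with $|J'|>0$, and let $\gamma>|J|/|J'|$. Cover $J$ by $\lfloor|J|/l\rfloor+1$ closed intervals of length $l$. Place $\lfloor|J'|/(l+2l^2)\rfloor$ disjoint open intervals of length $l+2l^2$ inside $J'$. Compare each interval of the first family with each of the second by \eqref{eta} with $\eta=l^2$. For small $l$ this gives
\begin{equation}\label{JJ}
\PP(X_t\in w+J)\preceq\gamma\,\PP(X_t\in w+J')\quad\text{uniformly in }w\in\RR .
\end{equation}
For intervals $A$ with $|A|\geq1$, it follows that $\PP(X_t\in A^\eta\setminus A)\preceq4\eta\,\PP(X_t\in A)$. Together with \eqref{eta}, this proves \eqref{shift} for $s=0$.

\textbf{Step 3.} Let $s\in[0,R]$, and choose $L$ with $\PP(\sup_{u\leq R}|X_u|>L)<\varepsilon$. Then
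\[
\PP(X_{t+s}\in A)\geq(1-\varepsilon)\inf_{|v|\leq L}\PP(X_t\in A+v).
\]
Call the block $[iR,(i+1)R]$ bad if $|X_u-X_{iR}|>L$ for some $u$ in it. The proportion of bad blocks among the first $\lfloor t/R\rfloor$ exceeds $\varepsilon$ with probability at most $e^{-ct}$. Permuting these blocks preserves the law of $X$ and the value of $X_{t+s}$. Hence the probability that the first block is bad and $X_{t+s}\in A$ is at most $\varepsilon\PP(X_{t+s}\in A)+e^{-ct}$, and
\[
(1-\varepsilon)\PP(X_{t+s}\in A)\leq\sup_{|v|\leq L}\PP(X_t\in A+v)+e^{-ct}.
\]
These two inequalities and Step 2 give \eqref{shift} for both signs of $s$.

\textbf{Step 4.} Iterating \eqref{shift} with $s=0$ and $R=1$ gives, for $t\geq T$,
\begin{equation}\label{iter}
\PP(X_t\in k+\D_1)\leq(1+\varepsilon)^{|k|}\big(p(t)+\varepsilon^{-1}e^{-ct}\big),\qquad k\in\mathbb Z .
\end{equation}
By Condition~\ref{Cond}(1) and Jensen's inequality, $\EE e^{\theta X_1}\geq1$ for all real $\theta$. So the rate function in Cram\'er's theorem vanishes at $0$, and $\PP(|X_t|<\eta t)=e^{-o(t)}$ for each $\eta>0$. Summing \eqref{iter} with $\varepsilon=1$ yields $p(t)+e^{-ct}\geq2^{-\eta t}e^{-o(t)}$. As $\eta$ is arbitrary, $p(t)=e^{-o(t)}$. The last assertion now follows from \eqref{JJ}.
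\end{proof}

From now on we absorb errors $e^{-ct}$ into $p(t)$ without comment. Fix $R>0$. By \eqref{shift}, as $t\to\infty$,
\begin{equation}\label{Q1}
Q(t+s,z)\sim Q(t,z)\quad\text{uniformly in }|s|\leq R,\ z\in[1,\infty].
\end{equation}
For fixed $L\geq1$, large $t$ and all $z\geq L$, \eqref{JJ} bounds both $\PP(X_t\in[-R,0])$ and $\PP(X_t\in z+\D_R)$ by $(2R/L)Q(t,z)$. Together with $Q(t,L)/p(t)\to L$, this gives
\begin{align}
&\PP(X_t\in[-R,z+R])\leq CQ(t,z)&&\text{for large $t$ and all }z\in[1,\infty],\label{Q2}\\
&\PP(X_t\in[-R,z+R])\sim Q(t,z),\quad p(t)=o(Q(t,z))&&\text{as }t\wedge z\to\infty .\label{Q3}
\end{align}

\section{The killed process}\label{S3}

The following two inequalities replace the subexponentiality assumptions of earlier work.

\begin{lemma}\label{LemKey}
For each $a\geq1$ there is $C$ such that, for all large $t$ and all $z\in[1,\infty]$,
\begin{gather}
\PP(|X_s|\leq a)\,Q(t-s,z)\leq\frac{C\,Q(t,z)}{\sqrt{s\wedge(t-s)}},\qquad0<s<t,\label{K1}\\
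\int_1^{t/2}\PP\big(-a\leq X_s\leq X_t+a,\ X_t\leq z\big)\,\frac{ds}s\leq C\,Q(t,z).\label{K2}
\end{gather}
\end{lemma}

\begin{proof}
We use \eqref{dec}. On $[0,t]$, write $B_s=\sum_{i\leq n}y_i\one_{\{u_i\leq s\}}$. Here $n$ is Poisson with mean $t\nu((K,\infty))>0$, the sizes $y_i>K$ are i.i.d., the times $u_i$ are i.i.d.\ uniform on $[0,t]$, and all of these are independent. Let $\mathscr G$ be generated by $Z$, $\widehat B$, $n$ and the $y_i$. Then $X_t$ is $\mathscr G$-measurable. Given $\mathscr G$, the indicators $\one_{\{u_i\leq s\}}$ are independent Bernoulli variables with mean $s/t$.

For \eqref{K1}, take $K=2a$. The left-hand side is at most $\PP(|X_s|\leq a,\ X_t\in[-a,z+a])$. Outside an event of exponentially small probability we have $n\geq ct$, and then \eqref{LO} gives $\PP(|X_s|\leq a\mid\mathscr G)\leq C(s\wedge(t-s))^{-1/2}$. Now apply \eqref{Q2}.

For \eqref{K2}, put $\lambda:=\beta/8$ and choose $K$ with $\varepsilon_K\leq\lambda/4$. Let
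\[
S:=X_t+2a,\qquad E:=\{0\leq S\leq z+2a\}.
\]
The event in \eqref{K2} is contained in $E$, and $\PP(E)\leq CQ(t,z)$ by \eqref{Q2}. So we may ignore the range $s\leq a/\lambda$.

\textbf{Step 1: the bounded jumps.} By \eqref{var}, independence and \eqref{Q2},
\[
\EE\big[(Z_s-\tfrac stZ_t)^2;E\big]\leq Cs\,\PP(X_t\in[-2a-K,z+K])\leq Cs\,Q(t,z).
\]
If $Z_t\leq-6\lambda t$ and $Z_s>-4\lambda s$, then $Z_s-\frac stZ_t>2\lambda s$. Hence $\PP(Z_s>-4\lambda s,\,E)\leq CQ(t,z)/s+e^{-ct}$, and this event contributes at most $CQ(t,z)$ to \eqref{K2}. If instead $Z_s\leq-4\lambda s$, while $X_s\geq-a$ and $s\geq a/\lambda$, then $B_s\geq3\lambda s$. It remains to prove that $\EE[\Gamma;E]\leq C\PP(E)$, where
\[
\Gamma:=\int_0^{t/2}\PP\big(B_s\geq3\lambda s,\ X_s\in[-a,S-a]\ \big|\ \mathscr G\big)\,\frac{ds}s .
\]

\textbf{Step 2: jumps much smaller than $S$ carry little mass.} For integers $r\geq1$, let
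\[
W_r:=\sum_{i\leq n}w_{i,r},\qquad w_{i,r}:=\Big(y_i\wedge\frac tr\Big)\one_{\{y_i\leq S/r\}},\qquad r_*:=\min\{r\geq1:W_r\leq\lambda t\}.
\]
The variable $r_*$ is finite and $\mathscr G$-measurable. Put $\gamma:=1\wedge(\lambda/2)$ and $k:=\lceil\gamma r\rceil\leq r$. Each $w_{i,r}$ is at most $t/r$. So on $\{W_r>\lambda t\}$,
\[
\Sigma:=\sum_{i_1,\dots,i_k\text{ distinct}}w_{i_1,r}\cdots w_{i_k,r}\geq\prod_{j=0}^{k-1}\Big(W_r-\frac{jt}r\Big)\geq(\lambda t/2)^k .
\]
By \eqref{Mecke},
\[
\EE[\Sigma;E]\leq t^k\int_{(K,\infty)^k}\PP\Big(r\max_jv_j\leq S+\sum_jv_j\leq z+2a\Big)\prod_jv_j\,\nu(dv_j).
\]
Since $\sum_jv_j\leq r\max_jv_j$, the event on the right implies $E$. Thus $\EE[\Sigma;E]\leq(t\varepsilon_K)^k\PP(E)$, and
\[
\PP(r_*>r,\,E)\leq(2\varepsilon_K/\lambda)^k\,\PP(E)\leq2^{-\gamma r}\PP(E).
\]
Summing over $r$ gives $\EE[r_*;E]\leq C\PP(E)$.

\textbf{Step 3: $\Gamma\leq Cr_*$ on $E$.} We work conditionally on $\mathscr G$ and write $r=r_*$. Call the jump $y_i$ \emph{large} if $y_i>S/r$ and \emph{moderate} otherwise. Let $n_1$ be the number of large jumps, and put $s_1:=t/(n_1+r)\leq t/r$.

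First consider $s_1<s\leq t/2$. If $n_1<r$, this range contributes at most $\log r$ to $\Gamma$. If $n_1\geq r$, cover $[-a,S-a]$ by $r$ closed intervals of length $S/r$. Condition on the times of the moderate jumps and apply \eqref{LO} to the large ones. The contribution is at most
\[
Cr\int_{s_1}^\infty\Big(\frac{n_1s}t\Big)^{-1/2}\frac{ds}s\leq Cr .
\]

Now let $s\leq s_1$. If $B_s\geq3\lambda s$, one of the following three events occurs. Below, $\sum'$ runs over the moderate jumps.
\begin{itemize}
\item A large jump falls in $[0,s]$. This has probability at most $n_1s/t$, and contributes at most $1$.
\item A moderate jump of size greater than $s$ falls in $[0,s]$. This has probability at most $\frac st\sum'\one_{\{y_i>s\}}$, and contributes at most $W_r/t\leq\lambda$.
\item The sum $\sum'y_i\one_{\{y_i\leq s,\,u_i\leq s\}}$ is at least $3\lambda s$. Its mean is at most $sW_r/t\leq\lambda s$, and its variance is at most $\frac st\sum'y_i^2\one_{\{y_i\leq s\}}$. By Chebyshev's inequality, the contribution is at most
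\[
\frac1{4\lambda^2t}\sum{}'\,y_i^2\,\one_{\{y_i\leq t/r\}}\int_{y_i}^\infty\frac{ds}{s^2}\leq\frac{W_r}{4\lambda^2t}\leq\frac1{4\lambda}.
\]
\end{itemize}
This proves $\Gamma\leq Cr_*$, and \eqref{K2} follows from Step 2.
\end{proof}

We now determine the order of $m_{x,z}(t)$, uniformly in $z$.

\begin{proposition}\label{PropBound}
For each $x>0$ there are $c,C>0$ such that, for all large $t$ and all $z\in[2,\infty]$,
\[
c\,Q(t,z)/t\leq m_{x,z}(t)\leq C\,Q(t,z)/t .
\]
\end{proposition}

\begin{proof}
Choose $r_0\in(0,1]$ such that $m_{x,1}\geq1/2$ on $[0,r_0]$. By \eqref{rec}, \eqref{Q1} and \eqref{Q2},
\[
t\,m_{x,z}(t)\geq\int_0^{r_0}m_{x,1}(r)\,Q(t-r,z-1)\,dr\geq cQ(t,z).
\]

For the upper bound we may assume $x\geq1$. Fix a large $T\geq1$ and define measures on $[0,\infty)$ by
\[
b^{(1)}_s(dv):=\frac{\one_{\{s>T\}}}s\,\PP(X_s^+\in dv,\ X_s\geq-x),\qquad b^{(k+1)}_t:=\int_0^tb^{(k)}_s\star b^{(1)}_{t-s}\,ds,
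\]
where $\star$ is convolution in space. For $t>2T$ and $z\in[0,\infty]$, the symmetry $s\leftrightarrow t-s$ and \eqref{K2} give
\[
b^{(2)}_t[0,z]\leq\frac4t\int_T^{t/2}\PP(-x\leq X_s\leq X_t+x,\ X_t\leq z)\,\frac{ds}s\leq\frac{C\,Q(t,z\vee1)}t\leq C_1b^{(1)}_t[0,z].
\]
For $z<1$, the last step uses $\PP(X_t\in[-1,0])\sim p(t)$. For $t\leq2T$ we have $b_t^{(2)}=0$. So the inequality holds for all $t$ and $z$, and it is preserved by further convolutions. Hence
\begin{equation}\label{Kesten}
b^{(k)}_t[0,z]\leq C_1^{k-1}b^{(1)}_t[0,z],\qquad k\geq1 .
\end{equation}

Call a stick long if it is longer than $T$, and let $\rho(r)$ be the probability that $\mathcal L_r$ has no long stick. By scaling, $\rho$ is nonincreasing. For $r>T$ we have $r\rho(r)=\int_0^T\rho(r-s)\,ds\leq T\rho(r-T)$. Hence $\rho(r)\leq1/\lfloor r/T\rfloor!$.

In the representation \eqref{SB}, the event $\{I_t\leq x,Y_t\leq z\}$ forces $\xi_n\geq-x$ for every long stick, and forces the sum of $\xi_n^+$ over the long sticks to be at most $z$. Split according to the number $k$ of long sticks and apply \eqref{Palm} $k$ times. With \eqref{Kesten}, we obtain
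\[
m_{x,z}(t)\leq\rho(t)+\sum_{k\geq1}\frac1{k!}\int_0^t\rho(r)\,b^{(k)}_{t-r}[0,z]\,dr\leq\rho(t)+C\int_0^{t-T}\rho(r)\,b^{(1)}_{t-r}[0,z]\,dr .
\]
By \eqref{Q1} we may assume that $Q(u,z)\leq2Q(u+s,z)$ for $u\geq T$, $s\in[0,1]$ and $z\geq1$. Also $t/(t-r)\leq1+r$ for $r\leq t-T$. So \eqref{Q2} gives $b^{(1)}_{t-r}[0,z]\leq C2^r(1+r)Q(t,z)/t$ for $z\geq1$. Since $\rho$ decays faster than any exponential, the upper bound follows.
\end{proof}

Combining Proposition~\ref{PropBound} with \eqref{K1}, we get for fixed $x$ and $a$, all large $N$, all $t\geq2N$ and $z\geq2$,
\begin{equation}\label{mid}
\int_N^t\PP(|X_{t-r}|\leq a)\,m_{x,z}(r)\,dr\leq CQ(t,z)\int_N^t\frac{dr}{r\sqrt{r\wedge(t-r)}}\leq\frac{C\,Q(t,z)}{\sqrt N},
\end{equation}
with $C$ independent of $N$. This yields exact asymptotics, first for bounded endpoints and then for large ones.

\begin{proposition}\label{PropLocal}
Let $x>0$. Let $F$ be a bounded Borel function on $\RR_+$ with bounded support that is continuous almost everywhere. Then, as $t\to\infty$,
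\[
\frac{\EE_x[F(X_t);\tau>t]}{g(t)}\to\EE_x[\tau]\int F\,d\mu .
\]
\end{proposition}

\begin{proof}
It suffices to take $F=\one_J$ for a bounded interval $J\subset\RR_+$. Put $a:=2\vee x\vee\sup J$. Apply \eqref{rec} to the indicator of $\{(i,y):i\leq x,\ x-i+y\in J\}$. This gives
\[
t\,\PP_x(X_t\in J,\ \underline X_t\geq0)=\int_0^t\EE\Big[\int_{J_r}\PP(X_{t-r}\in dv);\ I_r\leq x\Big]dr,
\]
where $J_r:=\big(J\cap[Y_r,\infty)\big)-(x-I_r+Y_r)$. On $\{I_r\leq x\}$, the interval $J_r$ lies in $[-a,a]$, and it is empty unless $Y_r\leq a$. By \eqref{mid}, the range $r>N$ contributes at most $CN^{-1/2}p(t)$. On $[0,N]$ we use Lemma~\ref{LemRatio} and dominated convergence. Letting $N\to\infty$ and using \eqref{WH}, we obtain
\[
\frac{\PP_x(X_t\in J,\ \underline X_t\geq0)}{g(t)}\to\int_0^\infty\EE\big[|J_r|;I_r\leq x\big]\,dr=\int_Jdy\int_0^\infty m_{x,y}(r)\,dr=\EE_x[\tau]\,\mu(J).
\]
By \eqref{incl} and the case $J=\{0\}$, we may replace $\{\underline X_t\geq0\}$ by $\{\tau>t\}$.
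\end{proof}

\begin{proposition}\label{PropFar}
For any $x,R>0$, as $t\wedge z\to\infty$, uniformly in $|s|,|v|\leq R$,
\[
\frac{m_{x,z+v}(t+s)}{\EE_x[\tau]}\sim\frac{m_{1,z}(t)}{\EE_1[\tau]}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We show that $m_{x,z+v}(t+s)\sim m_{x,z}(t)$. By symmetry and monotonicity, it suffices to prove $m_{x,z+R}(t+s)\leq(1+o(1))m_{x,z}(t)$. Put $k_u(i,y):=\PP(X_u\in[-i,y])$ if $i,y\geq0$, and $k_u(i,y):=0$ otherwise. By \eqref{rec},
\[
(t+s)\,m_{x,z+R}(t+s)=\int_0^{t+s}\EE\,k_{t+s-r}(x-I_r,\,z+R-Y_r)\,dr .
\]
Let $\varepsilon>0$. By \eqref{Q1} and \eqref{Q3}, there is $L>R+1$ such that $k_{u+s}(i,y+R)\leq(1+\varepsilon)k_u(i,y)$ for $u,y\geq L$ and $i\leq x$. We split the right-hand side into three parts.

The part where $t-r\geq L$ and $z-Y_r\geq L$ is at most $(1+\varepsilon)\,t\,m_{x,z}(t)$, by \eqref{rec} again. The part where $t-r<L$ is at most $\int_{t-L}^{t+R}m_{x,z+R}(r)\,dr=O(Q(t,z)/t)$. The remaining part is at most
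\[
\int_0^{t+s}\PP\big(|X_{t+s-r}|\leq x+L+R\big)\,m_{x,z+R}(r)\,dr\leq CNp(t)+CN^{-1/2}Q(t,z)
\]
for any fixed large $N$ and large $t$, by \eqref{mid}. By \eqref{Q3}, this part is $o(Q(t,z))$. Since $t\,m_{x,z}(t)\geq cQ(t,z)$, the claim follows.

\textbf{Step 2.} For $x'>0$, consider $(m_{x,z}*m_{x',2})(t)=\int_0^tm_{x,z}(r)\,m_{x',2}(t-r)\,dr$. By Step 1, the range $r\geq t-N$ contributes $(1+o(1))\,m_{x,z}(t)\int_0^Nm_{x',2}(u)\,du$. By Proposition~\ref{PropBound} and \eqref{Q3}, the range $r\leq N$ contributes $O(g(t))=o(m_{x,z}(t))$. By Proposition~\ref{PropBound} and \eqref{K1}, the rest is at most
\[
CQ(t,z)\int_N^{t-N}\frac{dr}{r(t-r)\sqrt{r\wedge(t-r)}}\leq CN^{-1/2}m_{x,z}(t).
\]
Letting $N\to\infty$ and using the first identity in \eqref{WH}, we get
\[
(m_{x,z}*m_{x',2})(t)\sim m_{x,z}(t)\,\EE_{x'}[\tau]\,\PP(\overline X_\infty\leq2).
\]
By the second identity in \eqref{WH}, the left-hand side is symmetric in $x$ and $x'$. Taking $x'=1$ completes the proof.
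\end{proof}

\section{Proof of Theorem~\ref{Thm1}}\label{S4}

Fix a smooth nonincreasing function $h$ with $h=1$ on $(-\infty,0]$ and $h=0$ on $[1,\infty)$. Let $\mathcal A$ be the generator of $X$. The function $\mathcal Ah$ is bounded and continuous. It equals $\int h(y-z)\,\hn(dz)$ for $y\geq1$, so it is $\mu$-integrable. Since $h(X_\tau)=1$, Dynkin's formula gives, for $x>0$,
\begin{equation}\label{Dynkin}
\PP_x(\tau\in t+\D_\delta)=\EE_x[h(X_t);\tau>t]-\EE_x[h(X_{t+\delta});\tau>t+\delta]+\int_t^{t+\delta}\EE_x[\mathcal Ah(X_u);\tau>u]\,du .
\end{equation}
The first lemma identifies the constant in the theorem.

\begin{lemma}\label{LemConst}
We have $\int\mathcal Ah\,d\mu=\beta$.
\end{lemma}

\begin{proof}
Let $M$ be a copy of $\overline X_\infty$ independent of $X$. For measurable $F\geq0$, substitute $u=y+X_s$ and use \eqref{incl} and duality. This gives
\[
\int\EE_y[F(X_s);\tau>s]\,\mu(dy)=\int_0^\infty F(u)\,\PP\big(\overline X_s\vee(X_s+M)\leq u\big)\,du=\int F\,d\mu .
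\]
Now integrate \eqref{Dynkin}, with $t=0$ and $\delta=1$, against $\mu(dx)$. We get
\[
\int\mathcal Ah\,d\mu=\int\PP_y(\tau\leq1)\,\mu(dy)=\int_0^\infty\PP(I_1>y)\,\PP(M\leq y)\,dy=\EE(I_1-M)^+ .
\]
On the other hand, $I_{n+1}-I_n=(I_1'-Y_n)^+$, where $I_1'$ is a copy of the integrable variable $I_1$ independent of $Y_n$. Since $Y_n\to M$ in law, $\EE[I_{n+1}-I_n]\to\EE(I_1-M)^+$. Finally, $I_n/n\to\beta$ almost surely, and also in $L^1$, because $I_n$ is bounded by a sum of $n$ independent copies of $I_1$. So $\EE(I_1-M)^+=\beta$.
\end{proof}

To account for the large downward jumps, define
\[
D_K(t):=\int_K^\infty Q(t,z)\,\hn(dz),\qquad\kappa_K(t):=\frac1{\EE_1[\tau]}\int_K^\infty m_{1,z}(t)\,\hn(dz).
\]
By Proposition~\ref{PropBound},
\begin{equation}\label{kD}
\kappa_K(t)\asymp D_K(t)/t,\quad\text{with constants independent of }K\geq2 .
\end{equation}

\begin{lemma}\label{LemSplit}
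For any $x,\delta,R,\varepsilon>0$ there is $K_0$ such that, for each $K\geq K_0$, all large $t$ and all $|s|\leq R$,
\begin{gather}
\Big|\frac{\PP_x(\tau\in t+s+\D_\delta)}{\delta\,\EE_x[\tau]}-\beta g(t)-\kappa_K(t)\Big|\leq\varepsilon\big(\beta g(t)+\kappa_K(t)\big),\label{sp1}\\
\Big|\frac{\PP_x(\tau\in t+\D_\delta,\ \Delta X_\tau<-K)}{\delta\,\EE_x[\tau]}-\kappa_K(t)\Big|\leq\varepsilon\,\kappa_K(t).\label{sp2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\varphi_z$ satisfy $\one_{(-\infty,z)}\leq\varphi_z\leq\one_{(-\infty,z+1]}$. Whenever $u$ is not an atom of $\tau$, \eqref{incl} gives
\[
m_{x,z-x-1}(u)\leq\EE_x[\varphi_z(X_u);\tau>u]\leq m_{x,z+1}(u).
\]
By Proposition~\ref{PropFar}, for large $K$ and $t$ we therefore have
\begin{equation}\label{big}
\Big|\frac1{\delta\,\EE_x[\tau]}\int_{t+s}^{t+s+\delta}du\int_K^\infty\EE_x[\varphi_z(X_u);\tau>u]\,\hn(dz)-\kappa_K(t)\Big|\leq\varepsilon\,\kappa_K(t).
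\end{equation}
By the compensation formula, the probability in \eqref{sp2} lies between the double integrals with $s=0$ that correspond to $\varphi_z=\one_{(-\infty,z)}$ and $\varphi_z=\one_{(-\infty,z]}$. This proves \eqref{sp2}.

For \eqref{sp1}, write $\mathcal Ah=F_K+H_K$ on $\RR_+$, where $H_K(y):=\int_K^\infty h(y-z)\,\hn(dz)$. The function $F_K$ is continuous and vanishes on $[K+1,\infty)$. Since $0\leq\int H_K\,d\mu\leq2\varepsilon_K$, Lemma~\ref{LemConst} gives $|\int F_K\,d\mu-\beta|\leq2\varepsilon_K$.

Apply \eqref{Dynkin} at time $t+s$. By Proposition~\ref{PropLocal} and \eqref{Q1}, its first two terms cancel up to $o(g(t))$, and $F_K$ contributes $\delta\,\EE_x[\tau]\big(\int F_K\,d\mu+o(1)\big)g(t)$. The contribution of $H_K$ is controlled by \eqref{big} with $\varphi_z=h(\cdot-z)$. Taking $K$ so large that $2\varepsilon_K<\varepsilon\beta$ proves \eqref{sp1}.
\end{proof}

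\begin{proof}[\textbf{Proof of Theorem~\ref{Thm1}}]
Put $f(t):=\PP_1(\tau\in t+\D_1)/\EE_1[\tau]$. Compare \eqref{sp1} for the pairs $(x,\delta)$ and $(1,1)$. Since $\varepsilon$ is arbitrary,
\[
\PP_x(\tau\in t+s+\D_\delta)\sim\delta\,\EE_x[\tau]f(t),\quad\text{locally uniformly in }s .
\]
In particular $f(t+s)\sim f(t)$ locally uniformly in $s$, and \eqref{local} holds for each finite $\delta$. The ratio $\PP_x(\tau\in t+\D_\delta)/f(t)$ is monotone in $\delta$ and has a continuous limit. So \eqref{local} is uniform for $\delta\in[\delta_0,2\delta_0]$. Every interval $t+\D_\delta$ with $\delta\in[\delta_0,\infty]$ is a disjoint union of intervals of such lengths, which gives the stated uniformity.

The bound $\liminf f/g\geq\beta$ is immediate from \eqref{sp1}. For \eqref{order}, use \eqref{sp1} with $\varepsilon=1/2$ and a fixed $K$, together with \eqref{kD} and $0\leq D_1(t)-D_K(t)=O(p(t))$.

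It remains to prove \eqref{tail}. As $X$ is transient, the expected time it spends in a unit interval is bounded uniformly in the starting point. By the Markov property at time $t$, for $z\geq1$,
\[
\int_t^\infty m_{1,z}(u)\,du\leq\int_t^\infty\PP_1(X_u\in[0,z+1],\ \tau>u)\,du\leq Cz\,\PP_1(\tau>t).
\]
By \eqref{local} with $\delta=\infty$, it follows that $\int_t^\infty\kappa_K\leq C\varepsilon_K\int_t^\infty f$ for large $t$, with $C$ independent of $K$. Integrating \eqref{sp1} with $x=\delta=1$ and $s=0$ now gives, for large $t$,
\[
(1-\varepsilon)\,\beta\int_t^\infty g\leq\int_t^\infty f\leq(1+\varepsilon)\Big(\beta\int_t^\infty g+C\varepsilon_K\int_t^\infty f\Big).
\]
Since $\varepsilon$ and $\varepsilon_K$ can be made arbitrarily small, $\int_t^\infty f\sim\beta\int_t^\infty g$. With \eqref{local}, this is \eqref{tail}.
\end{proof}

\section{Proof of Theorem~\ref{Thm2}}\label{S5}

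By Lemma~\ref{LemRatio}, $(D_1(t)-D_K(t))/p(t)\to\int_1^Kz\,\hn(dz)$ for each $K$. In view of \eqref{kD}, assertion (2) is therefore equivalent to
\begin{equation}\label{UI}
\lim_{K\to\infty}\limsup_{t\to\infty}\frac{\kappa_K(t)}{g(t)}=0 .
\end{equation}
By \eqref{sp1}, assertion (1) is also equivalent to \eqref{UI}.

Apply Lemma~\ref{LemSplit} with $\varepsilon=1/2$. For large $K$ and then large $t$, the probability
\[
\PP_x\big(X_{\tau-}-X_\tau>K\ \big|\ \tau\in t+\D_\delta\big)
\]
is within a factor $3$ of $\kappa_K(t)/(\beta g(t)+\kappa_K(t))$. So \eqref{UI} holds if and only if the laws in (3) are tight as $t\to\infty$. In particular, (3) implies \eqref{UI}.

Conversely, assume \eqref{UI}. Let $F\geq0$ be continuous with compact support in $\RR_+^2\setminus\{(0,0)\}$, and put
\[
\Phi_1(u):=\int_{(u,\infty)}F(u,z-u)\,\hn(dz),\qquad\Phi_2(u):=\int_{[u,\infty)}F(u,z-u)\,\hn(dz).
\]
These functions are bounded and have bounded support. Outside a countable set they are continuous and equal. By the compensation formula, $\EE_x[F(X_{\tau-},-X_\tau);\tau\in t+\D_\delta]$ lies between the two integrals $\int_t^{t+\delta}\EE_x[\Phi_i(X_s);\tau>s]\,ds$, $i=1,2$. Proposition~\ref{PropLocal} and assertion (1) then give
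\[
\EE_x\big[F(X_{\tau-},-X_\tau)\ \big|\ \tau\in t+\D_\delta\big]\to\frac1\beta\int\Phi_1\,d\mu .
\]
So every weak limit point agrees with the stated measure outside the origin. By tightness it is a probability measure, and hence it is uniquely determined. This proves (3) and identifies the limit. \qed

\section{Proofs of Theorem~\ref{Thm3} and Corollary~\ref{Cor}}\label{S6}

Write $p_t(w):=\PP(X_t\in w+\D_1)$ and $p_t^*:=\sup_{w\geq0}p_t(w)$. Since $Q(t,z)/p(t)\to z$, relation \eqref{N} holds as soon as this ratio has a $\hn$-integrable majorant on $(1,\infty)$. As $Q(t,z)\leq(z+1)p_t^*$, it is enough that
\begin{equation}\label{sup}
p_t^*=O(p(t)).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm3}}]
\textbf{Case (a).} By \eqref{iter} with $1+\varepsilon=e^{\theta/2}$, we have $Q(t,z)/p(t)\leq2(z+1)e^{\theta z/2}$ for all large $t$ and all $z\geq1$. This is an integrable majorant.

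\textbf{Case (b).} We prove \eqref{sup}. Let $C_0,y_0$ be the constants for the almost decreasing function $y\,\nu(y+\D_1)$. In \eqref{dec}, choose an integer $K\geq y_0\vee1$ with $(2+4C_0)\varepsilon_K\leq\beta/4$. The event $\Omega_t:=\{|Z_t+\beta t|\leq\beta t/2\}$ is independent of $B$, and its complement has exponentially small probability.

On $\Omega_t\cap\{X_t>0\}$ we have $B_t\geq\beta t/2$. By \eqref{Mecke}, uniformly in $w\geq0$,
\begin{equation}\label{up}
\frac\beta2\,p_t(w)\leq\frac{\EE[B_t;X_t\in w+\D_1]}t+o(p(t))=\int_K^\infty y\,p_t(w-y)\,\nu(dy)+o(p(t)).
\end{equation}
On $\Omega_t\cap\{X_t\in\D_1\}$ we have $B_t\leq2\beta t+\widehat B_t$ for large $t$. Also $\EE[\widehat B_t;X_t\in\D_1]=t\int_K^\infty z\,p_t(z)\,\hn(dz)\leq t\varepsilon_Kp_t^*$. Hence
\begin{equation}\label{low}
\int_K^\infty v\,p_t(-v)\,\nu(dv)=\frac{\EE[B_t;X_t\in\D_1]}t\leq2\beta p(t)+\varepsilon_Kp_t^*+o(p(t)).
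\end{equation}

We now bound the integral in \eqref{up} by the one in \eqref{low}. For $y\leq w+K$ and large $t$, Lemma~\ref{LemRatio} gives $p_t(w-y)\leq2p_t^*$. So this range contributes at most $2\varepsilon_Kp_t^*$. Next let $k\geq K$ be an integer. For $y\in w+k+\D_1$ and $v\in k+\D_1$, \eqref{shift} gives $p_t(w-y)\leq2p_t(-v)+e^{-ct}$. Moreover,
\[
\int_{w+k+\D_1}y\,\nu(dy)\leq2(w+k)\,\nu(w+k+\D_1)\leq2C_0\int_{k+\D_1}v\,\nu(dv).
\]
Sum over $k$, use \eqref{low}, and take the supremum over $w$ in \eqref{up}. We obtain
\[
\frac\beta2\,p_t^*\leq2\varepsilon_Kp_t^*+4C_0\big(2\beta p(t)+\varepsilon_Kp_t^*\big)+o(p(t)).
\]
By the choice of $K$, this gives \eqref{sup}.

\textbf{The example.} Choose positive integers $y_1<y_2<\cdots$, each dividing the next, and put $q_k:=y_k^{-3}e^{-\omega(y_k)}$. Since $\omega(y)=o(y)$, we can let the sequence grow so fast that
\begin{equation}\label{growth}
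\log(1/q_k)=o(y_k/y_{k-1}).
\end{equation}
Let $X$ have $\sigma=1$, $\beta=1$ and $\nu=\sum_kq_k(\delta_{y_k}+\delta_{-y_k})$. Then Condition~\ref{Cond} holds, and both $y^2$ and $e^{\omega(|y|)}$ are $\nu$-integrable.

Take $t=y_k/4$, and use \eqref{dec} with $K=y_{k-1}$. For $|\theta|\leq1/y_{k-1}$ we have $\log\EE e^{\theta(Z_1+1)}\leq C\theta^2$, with $C$ independent of $k$. Chernoff's bound with $\theta=\pm1/y_{k-1}$ and \eqref{growth} give, for large $k$,
\[
\PP(|Z_t+t|>t/2)\leq2\exp\{-t/(4y_{k-1})\}=o(q_k^2).
\]
On the complementary event, $Z_t\in[-3y_k/8,-y_k/8]$. Since $B_t-\widehat B_t\in y_k\mathbb Z$, we then have $X_t\notin\D_1$. Therefore $p(t)=o(q_k^2)$.

On the same event, $B_t-\widehat B_t=y_k$ implies $X_t\in\D_{y_k}$. Since $t\sum_{j\geq k}q_j\to0$, this gives $Q(t,y_k)\geq(1-o(1))\,tq_k$. Thus $D_1(t)\geq q_kQ(t,y_k)\geq q_k^2$ for large $k$. By \eqref{order}, $f(t)/g(t)\to\infty$ along $t=y_k/4$.
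\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{Cor}}]
The hypotheses give \eqref{sup}. So \eqref{N} holds, and Theorem~\ref{Thm2} applies. For fixed $\delta$, \eqref{BJ} and Lemma~\ref{LemRatio} yield
\[
\nu(\beta t+\D_{\beta\delta})\sim Q(t,\beta\delta)/t\sim\beta\delta\,g(t)\sim\delta f(t).
\]
By monotonicity in $\delta$ and the partition used in the proof of Theorem~\ref{Thm1}, $\nu(\beta t+\D_{\beta\delta})\sim\int_t^{t+\delta}f(s)\,ds$ uniformly in $\delta\in[\delta_0,\infty]$. Now \eqref{WX} follows from \eqref{local}.
\end{proof}

\end{document}
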